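\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[The Kolesnikov--Livshyts inequality by doubling]
{On the Kolesnikov--Livshyts inequality: a short proof by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolesnikov and Livshyts proved that an even measure $e^{-V}dx$ on $\R^n$ with
$\nabla^2V\ge k_1\Id$ and $\Delta V\le k_2n$ is $\frac cn$-concave on symmetric
convex sets, where $c=2/(\sqrt R+1)^2$ and $R=k_2/k_1$. We give a short proof
whose only tool is the Pr\'ekopa--Leindler inequality, applied to two copies of
the space along the fibres of the addition map. It yields the larger constant
$c=2/(R+1)$, and so includes the sharp Gaussian inequality conjectured by Gardner
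and Zvavitch. It also yields the $\frac1{2n}$-concavity of the Gaussian measure
on convex sets containing the origin.
\end{abstract}
\maketitle

\section{Introduction}

We write $B_2^n$ for the closed Euclidean unit ball of $\R^n$ and $\gamma$ for
the standard Gaussian measure. Convex sets are assumed to be non-empty, and a set
$K$ is \emph{symmetric} if $K=-K$.

Let $\alpha>0$. We say that a measure $\mu$ is \emph{$\alpha$-concave} on a class
of sets if
\begin{equation}\label{conc}
\mu(\lambda K+(1-\lambda)L)^{\alpha}\ge\lambda\mu(K)^{\alpha}+(1-\lambda)\mu(L)^{\alpha}
\end{equation}
for all $K,L$ in the class and all $\lambda\in[0,1]$. Since power means increase
with the exponent, this property passes from $\alpha$ to all smaller positive
exponents. For volume, (\ref{conc}) with $\alpha=1/n$ is the Brunn--Minkowski
inequality \cite{Gar}. For a probability measure the position of the sets has to
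be restricted, as one sees by translating $L$ to infinity.

Gardner and Zvavitch \cite{GZ} asked whether $\gamma$ is $\frac1n$-concave on
convex sets containing the origin. Nayar and Tkocz \cite{NT} showed that it is
not, which left the question for symmetric convex sets. Kolesnikov and Livshyts
\cite{KL} obtained the exponent $\frac1{2n}$, as a case of a theorem on uniformly
log-concave measures. Their proof combines the second variation of the measure of
a smooth body, a weighted Reilly formula, the solution of a Neumann problem, and
the Brascamp--Lieb variance inequality. Within the same framework, Eskenazis and
Moschidis \cite{EM} reached the sharp Gaussian exponent $\frac1n$, and
Cordero-Erausquin and Rotem \cite{CR} treated rotationally invariant measures.

Other approaches to the Gaussian case have appeared since. Aishwarya and Rotem
\cite{AR} obtained the exponent $\frac1{2n}$ for star-shaped sets by optimal
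transport, and Aishwarya and Li \cite{AL} reproved the sharp inequality using
Caffarelli's contraction theorem. The sharp inequality also follows from Gaussian
saturation for forward-reverse Brascamp--Lieb inequalities; see Milman, Nakamura
and Tsuji \cite{MNT} and Ammari \cite{Am}. Finally, a recent preprint of OpenAI
\cite{OAI} presents a proof of the logarithmic Brunn--Minkowski conjecture, based
on moment-measure coordinates (see also \cite{LSX}). By \cite{Sar,LMNZ}, that
conjecture implies the exponent $\frac1n$ on symmetric convex sets for every even
log-concave measure.

Our purpose is to show that the main theorem of \cite{KL} needs none of this
machinery. We prove it in the following stronger form.

\begin{theorem}\label{main}
Let $\mu$ have density $e^{-V}$ on $\R^n$, where $V$ is even and convex. Assume
that, for some $k_1,k_2>0$,
\begin{equation}\label{hyp}
\nabla^2V\ge k_1\Id,\qquad \Delta V\le k_2n,
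\end{equation}
and put $R=k_2/k_1\ge1$. Then for all symmetric convex sets $K,L$ and all
$\lambda\in[0,1]$,
$$
\mu(\lambda K+(1-\lambda)L)^{\frac cn}\ge\lambda\mu(K)^{\frac cn}+(1-\lambda)\mu(L)^{\frac cn},
\qquad c=\frac2{R+1}.
$$
Consequently, the same inequality holds with the smaller constant
$c=2/(\sqrt R+1)^2$ of \cite[Theorem 1.1]{KL}.
\end{theorem}

For $\mu=\gamma$ we have $R=c=1$, which is the theorem of Eskenazis and
Moschidis. The second result of \cite{KL} comes out of the same argument.

\begin{theorem}\label{gauss}
For all convex sets $K,L\subset\R^n$ containing the origin and all
$\lambda\in[0,1]$,
$$
\gamma(\lambda K+(1-\lambda)L)^{\frac1{2n}}\ge\lambda\gamma(K)^{\frac1{2n}}+(1-\lambda)\gamma(L)^{\frac1{2n}}.
$$
\end{theorem}

The idea is to bound the convolution of two functions $f$ and $g$ at each point
$z$. The functions $f(u)g(z-u)$ and $f(z-u)g(u)$ of $u$ both have integral
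$(f*g)(z)$, and we apply the Pr\'ekopa--Leindler inequality to this pair. The
result improves on applying it to $f$ and $g$ themselves, and the gain replaces
the elliptic theory and the variance inequality of \cite{KL}. We use no
differential equation, no transport map and no regularity of the bodies.

Doubling the variables is an old device. The closest precedent known to us is the
rotation argument by which Brascamp and Lieb \cite{BL} proved what is now called
the Gaussian (B)-property (see the introduction of \cite{Am}). It also appears in
the work of Schechtman, Schlumprecht and Zinn \cite{SSZ}, and in Ball's
convolution argument for Brascamp--Lieb constants, which Nakamura and Tsuji
\cite{NaTs} adapted to even log-concave functions. Dilating the two sets before
applying a multiplicative inequality is the classical route to the additive
Brunn--Minkowski inequality, and was adapted to measures in \cite{LMNZ}. The two
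moment estimates in Section 5 are adapted from \cite[Section 5]{KL}, where the
second one is attributed to Tkocz; we prove both. What we believe to be new is
Lemma \ref{doubling}, together with its use in Lemma \ref{concavity}.

Section 2 states three lemmas and deduces the theorems from them. The lemmas are
proved in Sections 3, 4 and 5, and Section 6 contains two remarks.

\section{High-level structure of the proof}

We use the Pr\'ekopa--Leindler inequality (see \cite{Gar}) in its midpoint form:
if $F,G,h$ are non-negative integrable functions on $\R^n$ with
$F(u)G(v)\le h(\frac{u+v}2)^2$ for all $u,v$, then
\begin{equation}\label{PL}
\int F\int G\le\Big(\int h\Big)^2.
\end{equation}

A \emph{convex body} is a compact convex set with non-empty interior. For a
convex body $M$, let $\mu_M$ be the restriction of $\mu$ to $M$, normalized to be
a probability measure. In the definition and the three lemmas below,
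$d\mu=e^{-V}dx$, where
$$
V\in C^2(\R^n),\qquad\nabla^2V\ge\Id.
$$

\begin{definition}
For $p,q\in\R^n$, put $A(p)=p+\nabla V(p)$ and
$$
Q(p,q)=\tfrac12|\nabla V(p)|^2+\tfrac12|\nabla V(q)|^2-\tfrac14|A(p)-A(q)|^2.
$$
For a convex body $M$, put
$$
D(M)=n+\iint Q(p,q)\,d\mu_M(p)\,d\mu_M(q).
$$
\end{definition}

The first lemma is the main step. It requires no symmetry.

\begin{lemma}\label{doubling}
Let $K,L$ be convex bodies, let $0<\delta<1$, and let
$M=\frac{1+\delta}2K+\frac{1-\delta}2L$. Then
$$
(1-\delta^2)^n\mu(K)\mu(L)\le
\int_M\int_M\exp\Big(\frac{\delta^2}{1-\delta^2}\,Q(p,q)\Big)\,d\mu(p)\,d\mu(q).
$$
\end{lemma}

Letting $\delta\to0$ shows that $D$ plays the role of the dimension.

\begin{lemma}\label{concavity}
Let $K,L$ be convex bodies and $K_t=(1-t)K+tL$. If $N>0$ and $D(K_t)\le N$ for
all $t\in(0,1)$, then
$$
\mu(K_t)^{1/N}\ge(1-t)\mu(K)^{1/N}+t\mu(L)^{1/N},\qquad t\in[0,1].
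$$
\end{lemma}

It remains to bound $D$.

\begin{lemma}\label{bound}
Let $M$ be a convex body.
\begin{enumerate}
\item If $V$ is even, $\Delta V\le Rn$ and $M$ is symmetric, then
$D(M)\le\frac{R+1}2\,n$.
\item If $\mu=\gamma$ and $0\in M$, then $D(M)\le2n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{main} and \ref{gauss}]
Suppose first that $K$ and $L$ are convex bodies. In Theorem \ref{main} we may
assume that $V\in C^2$. Indeed, if (\ref{hyp}) holds only in the sense of
distributions, then the convolutions of $V$ with even mollifiers satisfy the same
hypotheses and converge to $V$ locally uniformly. After replacing $V(x)$ by
$V(x/\sqrt{k_1})$ and dilating the bodies by $\sqrt{k_1}$, we may also assume that
$k_1=1$ and $k_2=R$. If $K$ and $L$ are symmetric, or contain the origin, then the
same is true of every $K_t$. Thus Lemmas \ref{concavity} and \ref{bound} give
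Theorem \ref{main} with $N=\frac{R+1}2n$, and Theorem \ref{gauss} with $N=2n$.

For general $K$ and $L$, apply this to the bodies
$(\overline K\cap rB_2^n)+\varepsilon B_2^n$ and
$(\overline L\cap rB_2^n)+\varepsilon B_2^n$, and let $\varepsilon\to0$ and then
$r\to\infty$. Since
$\lambda\overline K+(1-\lambda)\overline L\subset\overline{\lambda K+(1-\lambda)L}$
and the boundary of a convex set has measure zero, the inequalities follow.
\end{proof}

\section{Proof of Lemma \ref{doubling}}

Put $a=1+\delta$ and $b=1-\delta$, so that $ab=1-\delta^2$, and define
$$
f(u)=1_K(u/a)\,e^{-V(u/a)},\qquad g(u)=1_L(u/b)\,e^{-V(u/b)}.
$$
Then $\int f\int g=(ab)^n\mu(K)\mu(L)$. We have to show that
$\int f\int g\le\iint H$, where
$$
H(p,q)=1_M(p)1_M(q)\exp\Big(-V(p)-V(q)+\frac{\delta^2}{ab}\,Q(p,q)\Big).
$$

\subsection{A pointwise estimate}
We claim that for all $p,w\in\R^n$,
\begin{equation}\label{one}
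f(p+w)\,g(p-w)\le1_M(p)
\exp\Big(-2V(p)+\frac{\delta^2|\nabla V(p)|^2-|w-\delta A(p)|^2}{ab}\Big).
\end{equation}
We may assume that $x=(p+w)/a\in K$ and $y=(p-w)/b\in L$, since otherwise the left
side is zero. Then $p=\frac12(ax+by)\in M$. With $\xi=w-\delta p$ we have
$x=p+\xi/a$ and $y=p-\xi/b$. Expanding $V$ at $p$ and using $\nabla^2V\ge\Id$, we
get
\begin{align*}
V(x)+V(y)-2V(p)
&\ge\Big(\frac1a-\frac1b\Big)\langle\nabla V(p),\xi\rangle
 +\frac12\Big(\frac1{a^2}+\frac1{b^2}\Big)|\xi|^2\\
&\ge\frac{|\xi|^2-2\delta\langle\nabla V(p),\xi\rangle}{ab}
=\frac{|\xi-\delta\nabla V(p)|^2-\delta^2|\nabla V(p)|^2}{ab}.
\end{align*}
Since $\xi-\delta\nabla V(p)=w-\delta A(p)$, this proves (\ref{one}).

\subsection{Doubling}
Multiply (\ref{one}) by the same inequality at a second point $q$, \emph{with the
same $w$}. By the parallelogram law,
$$
|w-\delta A(p)|^2+|w-\delta A(q)|^2\ge\frac{\delta^2}2\,|A(p)-A(q)|^2.
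$$
Hence, for all $p,q,w\in\R^n$,
\begin{equation}\label{two}
f(p+w)\,g(p-w)\,f(q+w)\,g(q-w)\le H(p,q)^2.
\end{equation}

Now fix $z\in\R^n$ and let
$$
F(u)=f(u)g(z-u),\qquad G(v)=f(z-v)g(v),\qquad h(p)=H(p,z-p).
$$
Given $u$ and $v$, take $p=\frac{u+v}2$, $w=\frac{u-v}2$ and $q=z-p$. The four
arguments on the left of (\ref{two}) are then $u$, $v$, $z-v$ and $z-u$, so
(\ref{two}) reads $F(u)G(v)\le h(\frac{u+v}2)^2$. As $\int F=\int G=(f*g)(z)$,
inequality (\ref{PL}) gives
$$
(f*g)(z)\le\int H(p,z-p)\,dp.
$$
Integrating over $z$, we obtain $\int f\int g\le\iint H$. \qed

\section{Proof of Lemma \ref{concavity}}

It suffices to prove the conclusion for every exponent $1/N'$ with $N'>N$ and then
let $N'\to N$. So we may assume that $D(K_t)<N$ for all $t\in(0,1)$. The function
$\varphi(t)=\mu(K_t)^{1/N}$ is positive and continuous on $[0,1]$.

Suppose that the conclusion fails at some $t_0\in(0,1)$. Then
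$$
\varphi(t_0)-\beta t_0<\min\{\varphi(0),\,\varphi(1)-\beta\}
$$
for $\beta=\varphi(1)-\varphi(0)$, and hence for all nearby $\beta$. Fix such a
$\beta\ne0$. The minimum of $\varphi(t)-\beta t$ over $[0,1]$ is attained at an
interior point $s$, and therefore
\begin{equation}\label{support}
\varphi(t)\ge\varphi(s)+\beta(t-s),\qquad t\in[0,1].
\end{equation}
For small $\delta>0$, the points
$$
t_+=s-\frac{\delta}{1+\delta}\cdot\frac{\varphi(s)}\beta,\qquad
t_-=s+\frac{\delta}{1-\delta}\cdot\frac{\varphi(s)}\beta
$$
lie in $(0,1)$ and satisfy $\frac{1+\delta}2t_++\frac{1-\delta}2t_-=s$. Since $K$
and $L$ are convex,
$$
K_s=\tfrac{1+\delta}2K_{t_+}+\tfrac{1-\delta}2K_{t_-}.
$$
By (\ref{support}), $\varphi(t_\pm)\ge\varphi(s)/(1\pm\delta)$, so
$\mu(K_{t_+})\mu(K_{t_-})\ge(1-\delta^2)^{-N}\mu(K_s)^2$. Lemma \ref{doubling},
applied to $K_{t_+}$ and $K_{t_-}$, now gives
$$
(1-\delta^2)^{n-N}\le
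\iint\exp\Big(\frac{\delta^2}{1-\delta^2}\,Q\Big)\,d\mu_{K_s}\,d\mu_{K_s}.
$$
The body $K_s$ does not depend on $\delta$, and $Q$ is bounded on $K_s\times K_s$.
Expanding both sides as $\delta\to0$, we find
$$
1+(N-n)\delta^2\le1+(D(K_s)-n)\delta^2+O(\delta^4).
$$
Thus $N\le D(K_s)$, a contradiction. \qed

\section{Proof of Lemma \ref{bound}}

(1) The function $W(x)=V(x)-|x|^2/2$ is even and convex, and
$\Delta W\le(R-1)n$. Since $A$ is odd and $\mu_M$ is even, $\int A\,d\mu_M=0$.
Therefore
\begin{equation}\label{Dsym}
D(M)-n=\int\Big(|\nabla V|^2-\tfrac12|x+\nabla V|^2\Big)d\mu_M
=\int\Big(\tfrac12|\nabla W|^2-|x|^2\Big)d\mu_M.
\end{equation}
Consider
$$
J(y)=\int_Me^{-|x|^2/2-W(x+y)}\,dx.
$$
The substitution $x\mapsto-x$ shows that $J$ is even. The function
$1_M(x)e^{-|x|^2/2-W(x+y)}$ is log-concave in $(x,y)$, so (\ref{PL}) gives
$J(0)^2\ge J(y)J(-y)=J(y)^2$. Thus $J$ has a maximum at the origin, and
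$$
0\ge\Delta J(0)=\int_M\big(|\nabla W|^2-\Delta W\big)\,d\mu.
$$
It follows that $\int|\nabla W|^2d\mu_M\le(R-1)n$. By (\ref{Dsym}),
$D(M)\le n+\frac{R-1}2n=\frac{R+1}2n$.

\medskip

(2) Here $\nabla V(x)=x$, and discarding the last term of $Q$ gives
$D(M)\le n+\int|x|^2d\gamma_M$. Since $M$ is convex and contains the origin, the
function
$$
r\mapsto\gamma(rM)=(2\pi)^{-n/2}\,r^n\int_Me^{-r^2|x|^2/2}\,dx
$$
is non-decreasing for $r>0$. Its derivative at $r=1$ is
$\int_M(n-|x|^2)\,d\gamma$. Hence $\int|x|^2d\gamma_M\le n$, and $D(M)\le2n$. \qed

\section{Concluding remarks}

\subsection{What doubling contributes}
One can discard the term $|w-\delta A(p)|^2$ in (\ref{one}) and apply (\ref{PL})
directly to $f$ and $g$. This proves Lemma \ref{doubling} without the last term of
$Q$, which is all that Theorem \ref{gauss} requires. In the setting of Theorem
\ref{main} it leads only to $c=1/(R+1)$, which for $R>1$ is less than the constant
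of \cite{KL}. With a single point $p$ the discarded term is of no use, because it
vanishes at $w=\delta A(p)$. On a fibre $p+q=z$, the two points are displaced by
the same vector $w$, which cannot equal both $\delta A(p)$ and $\delta A(q)$
unless $p=q$. This accounts for the factor $2$ in $c=2/(R+1)$.

\subsection{On the exponents}
Balls shrinking to the origin show that $c\le1$ for every measure in Theorem
\ref{main}, so that theorem is sharp when $R=1$. For $R>1$ our argument does not
reach the value $c=1$ that follows from \cite{OAI}. Nor do we claim that the
exponent in Theorem \ref{gauss} is optimal; see \cite{Y} for recent work on that
question. In the Gaussian case the definition of $D$ gives
$$
D(M)=n-\int|x|^2\,d\gamma_M+2\,\Big|\int x\,d\gamma_M\Big|^2.
$$
By Lemma \ref{concavity}, the exponent $\frac1n$ is therefore valid for any pair
of convex bodies, symmetric or not, such that
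$2|\int x\,d\gamma_{K_t}|^2\le\int|x|^2d\gamma_{K_t}$ for all $t\in(0,1)$.

\end{document}
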